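\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\os}{\oslash}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Com}{\mathrm{C}}
\newcommand{\Mon}{\mathrm{M}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\CLDC}{\mathbf{CLDC}}
\newcommand{\SMLDC}{\mathbf{SMLDC}}

\title{A Short Proof of the Linearly Distributive Fox Theorem}
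\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linearly distributive categories (LDC) carry two monoidal structures, and are called
cartesian when these are given by products and coproducts. Kudzman-Blais's linearly
distributive Fox theorem states that the inclusion of cartesian LDCs into symmetric medial
LDCs has a right 2-adjoint, the category of bicommutative medial bimonoids. We give a short
proof. It rests on one lemma: a strength on a symmetric colax monoidal functor is a monoidal
transformation if and only if the colax structure respects it in one variable. The two
directions of this lemma replace all of the large diagrams and case-by-case computations in
the original argument. What remains is two applications of Fox's classical result and a
universal property.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric monoidal category is \emph{cartesian} if its monoidal structure is given by
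finite products. Fox showed in 1976 that the cocommutative comonoids in any symmetric monoidal
category form a cartesian category, and that this construction is right adjoint to the
inclusion of cartesian categories \cite{Fox}. In logical terms, one obtains contraction and
weakening by keeping the objects that carry them and the maps that respect them.

Cockett and Seely's \emph{linearly distributive categories} (LDC) model the conjunction $\ot$
and the disjunction $\op$ of multiplicative linear logic \cite{CS97}. The \emph{cartesian}
ones (CLDC), in which $\ot$ is the product and $\op$ the coproduct, have recently been studied
by Kudzman-Blais and Lemay \cite{KL}. To follow Fox in this setting one must be able to put a
diagonal on $A\op B$, and this calls for a map
\[ \mu_{A,B,C,D}\colon (A\ot B)\op(C\ot D)\to(A\op C)\ot(B\op D). \]
This is the \emph{medial rule} of Br\"unnler and Tiu \cite{BT}, and also the interchange map
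of a \emph{duoidal category} \cite{AM}. Kudzman-Blais combined the two structures in the
notion of a \emph{symmetric medial linearly distributive category} (SMLDC) and proved the
\emph{linearly distributive Fox theorem} \cite[Thm 7.18]{KB}: the inclusion
$\inc\colon\CLDC\to\SMLDC$ has a right 2-adjoint $\B[-]$, which sends an SMLDC to its category
of bicommutative medial bimonoids.

We give a shorter proof of this theorem, for the same 2-categories. The original proof
depends on five separate verifications:
\begin{enumerate}
\item the linear distributors are duoidal transformations \cite[Prop 5.9]{KB};
\item the linear strengths of a medial linear functor are duoidal \cite[Prop 6.2]{KB};
\item medial linear functors compose \cite[Thm 6.6]{KB};
\item every CLDC is an SMLDC \cite[Thm 5.15]{KB}, which is drawn from \cite{KL};
\item every linear functor between CLDCs is medial \cite[Prop 6.7]{KB}.
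\end{enumerate}
Our observation is that all five follow from one equivalence, Lemma~\ref{lem:strength}.
Distributors and linear strengths are both tensorial strengths on colax functors. For such
maps the lemma shows that the medial axioms are \emph{equivalent} to being duoidal. One
direction gives (1) and (2). The other gives (3), because duoidal transformations compose,
and (4) and (5), because in the presence of products and coproducts every transformation is
duoidal.

The rest of the argument also shortens. We obtain the products and coproducts of $\B[\bX]$
by applying Fox's result twice, so the identities relating medial maps to canonical flips
\cite[Lem 4.15]{KB} are never needed. We then prove a universal property of the forgetful
functor, so there are no naturality conditions or triangle identities to check.

The medial definitions and the theorem are due to Kudzman-Blais, as is the idea of lifting
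linear structure to bimonoids by showing that it is duoidal. A purely duoidal statement such
as our Proposition~\ref{prop:lift} is anticipated in \cite[Rem 7.19]{KB}. For $*$-autonomous
categories, the link between the medial axioms and the preservation of (co)monoid structure
by the distributor goes back to Stra{\ss}burger \cite{Str} and Lamarche \cite{Lam}. The
description of bimonoids as monoids in comonoids is taken from Aguiar and Mahajan
\cite[Prop 6.36]{AM}. The method of Lemma~\ref{lem:strength}, using the symmetry to treat one
variable at a time, is familiar from Kock's work on commutative monads \cite{Kock}. For a
generalization of Fox's theorem in another direction, see Perutka \cite{Per}.

\medskip
{\bf Outline.} Sections~\ref{sec:fox}, \ref{sec:ldc} and~\ref{sec:duo} collect what we need
about comonoids, LDCs and duoidal categories. Section~\ref{sec:mldc} proves the strength
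lemma and applies it to distributors, and Section~\ref{sec:functors} applies it to linear
strengths. Section~\ref{sec:main} proves the theorem. We assume no result of \cite{KB} or
\cite{KL}.

\medskip
{\bf Conventions.}
\begin{itemize}
\item Composition is written $f;g$, in diagrammatic order, and $\mathbf 1$ is the terminal
category. We write $(\os,I)$ for a general monoidal structure, $(\ot,\top)$ and $(\op,\bot)$
for tensor and par, and $\sigma$ for any symmetry. Associators and unitors are suppressed, as
Mac Lane's coherence theorem allows \cite{Mac}.
\item The {\bf dual} of a statement is obtained by passing to opposite categories and
exchanging $(\ot,\top)$ with $(\op,\bot)$. Its {\bf mirror image} is obtained by reversing
the order of the factors in both products.
\item Axioms keep the labels they have in \cite{KB}.
\end{itemize}

\section{Fox Theorem}\label{sec:fox}

\subsection{Monoidal Categories}

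A {\bf symmetric colax functor} $(G,q,q_0)\colon\cW\to\cV$ between symmetric monoidal
categories (SMC) is a functor with a natural map $q_{X,Y}\colon G(X\os Y)\to GX\os GY$ and a
map $q_0\colon GI\to I$ which are coassociative and counital, and satisfy
$q;\sigma=G(\sigma);q$. It is a {\bf symmetric monoidal functor} if $q$ and $q_0$ are
invertible. A natural transformation $\theta\colon G\Rightarrow G'$ is {\bf monoidal} if
$\theta;q'=q;(\theta\os\theta)$ and $\theta_I;q_0'=q_0$. {\bf Symmetric lax functors}
$(G,p,p_0)$ are defined dually.

SMCs, symmetric colax functors and monoidal transformations form a 2-category with finite
products. By coherence, $\os\colon\cV\times\cV\to\cV$ is a symmetric monoidal functor whose
structure map is the {\bf canonical flip} $\tau=1\os\sigma\os1$, and the unitors are monoidal.

An SMC is {\bf cartesian} if $I$ is terminal, with unique maps $t_X\colon X\to I$, and the
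maps $\pi^0=1\os t_Y$ and $\pi^1=t_X\os1$ exhibit $X\os Y$ as a product. The following fact
is standard.

\begin{lemma}\label{lem:cart}
A functor $G$ between cartesian categories has exactly one colax structure, namely
$q=\langle G\pi^0,G\pi^1\rangle$ and $q_0=t$, and this structure is symmetric. Every natural
transformation between such functors is monoidal.
\end{lemma}
\begin{proof}
The map $q_0$ is forced. By naturality and the counit law,
\[ q_{X,Y};\pi^0=q_{X,Y};\bigl(1\os(Gt_Y;q_0)\bigr)=G(1\os t_Y);q_{X,I};(1\os q_0)=G\pi^0, \]
and likewise for $\pi^1$. Conversely, for this choice of $q$, each axiom equates two maps
into a product whose components are $G$ applied to the same projections. For a natural
transformation $\theta$, both $\theta;q'$ and $q;(\theta\os\theta)$ have components
$G\pi^i;\theta$.
\end{proof}

\subsection{Comonoids}

A {\bf cocommutative comonoid} $\langle A,\Delta_A,e_A\rangle$ in $\cV$ is a symmetric colax
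functor $\mathbf 1\to\cV$, and a comonoid morphism is a monoidal transformation. They form a
category $\Com[\cV]$. Being representable, $\Com[-]$ is a product-preserving 2-functor into
categories. Thus a symmetric colax functor $G$ {\bf transports} comonoids, by
\[ \Delta_{GA}=G(\Delta_A);q_{A,A},\qquad e_{GA}=G(e_A);q_0, \]
and the components of a monoidal transformation at comonoids are comonoid morphisms. Dually,
commutative monoids $\langle A,\nabla_A,u_A\rangle$ form a category $\Mon[\cV]$ and are
transported by symmetric lax functors.

\begin{theorem}[Fox \cite{Fox}]\label{thm:fox}
Let $\cV$ be an SMC. Transport along $(\os,\tau)$ makes $\Com[\cV]$ an SMC, with the
associators, unitors and symmetries of $\cV$. This SMC is cartesian. The diagonal of an object
$A$ is $\Delta_A$, and its map to the terminal object is $e_A$.
\end{theorem}

In particular, pairing in $\Com[\cV]$ is given by $\langle f,g\rangle=\Delta;(f\os g)$. This
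allows a colax structure to be recovered from its effect on comonoids.

\begin{lemma}\label{lem:recover}
Let $(G,q,q_0)\colon\cW\to\cV$ be symmetric colax and let $A,B\in\Com[\cW]$, with
projections $\pi^0,\pi^1$ out of $A\os B$. Then
$\Delta_{G(A\os B)};(G\pi^0\os G\pi^1)=q_{A,B}$ and $e_{GI}=q_0$.
\end{lemma}
\begin{proof}
By naturality of $q$, the first composite is
$G\bigl(\Delta_{A\os B};(\pi^0\os\pi^1)\bigr);q_{A,B}$, and
$\Delta_{A\os B};(\pi^0\os\pi^1)=\langle\pi^0,\pi^1\rangle=1$. The second equation holds
because $e_I=1$.
\end{proof}

\section{Linearly Distributive Categories}\label{sec:ldc}

We list one axiom from each family. The others are its dual, its mirror image, and the dual
of its mirror image. Each of the two operations exchanges $\delta^L$ with $\delta^R$.

\subsection{Definition and Mix}

\begin{definition}\cite{CS97}
A {\bf symmetric linearly distributive category} (SLDC) is a category $\bX$ with symmetric
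monoidal structures $(\ot,\top)$ and $(\op,\bot)$ and natural {\bf linear distributors}
\[ \delta^L_{A,B,C}\colon A\ot(B\op C)\to(A\ot B)\op C,\qquad
   \delta^R_{A,B,C}\colon (A\op B)\ot C\to A\op(B\ot C), \]
which are conjugate under the symmetries, that is,
$\delta^R=\sigma;(1\ot\sigma);\delta^L;(\sigma\op1);\sigma$, and which satisfy the families
\begin{align}
\delta^L_{\top,B,C}&=1,\tag{LDC.1}\\
\delta^L_{A\ot B,C,D}&=(1\ot\delta^L_{B,C,D});\delta^L_{A,B\ot C,D},\tag{LDC.2}\\
(\delta^L_{A,B,C}\ot1);\delta^R_{A\ot B,C,D}
  &=(1\ot\delta^R_{B,C,D});\delta^L_{A,B,C\ot D}.\tag{LDC.3}
\end{align}
It is {\bf mix} with respect to $m\colon\bot\to\top$ if the two maps
$(1\ot(m\op1));\delta^L_{A,\top,B}$ and $((1\op m)\ot1);\delta^R_{A,\top,B}$ from $A\ot B$
to $A\op B$ agree.
\end{definition}

The mix condition plays no part in the adjunction. It appears in the definition of an SMLDC,
where it is automatic by the following result of F\"uhrmann and Pym.

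\begin{theorem}{\rm\cite[Thm 3.11]{FP}}\label{thm:mix}
If $\bot$ carries a $\ot$-comonoid structure with counit $m$ in an SLDC, then the SLDC is mix
with respect to $m$.
\end{theorem}

\subsection{Linear Functors and Transformations}

\begin{definition}\cite{CS99}
A {\bf symmetric linear functor} $F\colon\bX\to\bY$ between SLDCs consists of a symmetric
$\ot$-monoidal functor $F_\ot$, a symmetric $\op$-monoidal functor $F_\op$, with invertible
structure maps
\begin{align*}
m_\ot&\colon F_\ot A\ot F_\ot B\to F_\ot(A\ot B), & m_\top&\colon\top\to F_\ot\top,\\
n_\op&\colon F_\op(A\op B)\to F_\op A\op F_\op B, & n_\bot&\colon F_\op\bot\to\bot,
\end{align*}
and natural {\bf linear strengths}
\[ \nu^\op_{A,B}\colon F_\ot A\ot F_\op B\to F_\op(A\ot B),\qquad
   \nu^\ot_{A,B}\colon F_\ot(A\op B)\to F_\op A\op F_\ot B. \]
Duality exchanges $F_\ot$ with $F_\op$ and $\nu^\ot$ with $\nu^\op$. The mirror images
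$\tilde\nu$ of the strengths are their conjugates under the symmetries. The axioms are the
families
\begin{align}
(m_\top\ot1);\nu^\op_{\top,A}&=1,\tag{LF.1}\\
(m_\ot\ot1);\nu^\op_{A\ot B,C}&=(1\ot\nu^\op_{B,C});\nu^\op_{A,B\ot C},\tag{LF.2}\\
\nu^\op_{A,B\op C};F_\op(\delta^L);n_\op
  &=(1\ot n_\op);\delta^L;(\nu^\op_{A,B}\op1),\tag{LF.3}\\
(1\ot\tilde\nu^\op_{B,C});\nu^\op_{A,B\ot C}
  &=(\nu^\op_{A,B}\ot1);\tilde\nu^\op_{A\ot B,C},\tag{LF.4}\\
\nu^\op_{A\op B,C};F_\op(\delta^R);n_\op
  &=(\nu^\ot_{A,B}\ot1);\delta^R;(1\op\nu^\op_{B,C}).\tag{LF.5}
\end{align}
A {\bf linear transformation} $\alpha\colon F\Rightarrow G$ consists of monoidal
transformations $\alpha_\ot\colon F_\ot\Rightarrow G_\ot$ and
$\alpha_\op\colon G_\op\Rightarrow F_\op$ satisfying the family
\begin{equation}
(\alpha_\ot\ot1);\nu^{\op,G};\alpha_\op=(1\ot\alpha_\op);\nu^{\op,F}.\tag{LT}
\end{equation}
\end{definition}

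These form a 2-category \cite[Prop 4]{CS99}. The composite $F;G$ has components
$F_\ot;G_\ot$ and $F_\op;G_\op$, and its strengths are
\begin{equation}\label{eq:comp}
\nu^{\op,G}_{F_\ot A,F_\op B};G_\op(\nu^{\op,F}_{A,B})
\end{equation}
and the dual of this map.

\subsection{Cartesian Linearly Distributive Categories}

A {\bf CLDC} is an SLDC whose tensor structure is cartesian and whose par structure is
cocartesian. We write $\CLDC$ for the 2-category of CLDCs, symmetric linear functors and
linear transformations.

\section{Duoidal Categories}\label{sec:duo}

We state the definitions in terms of monoidal transformations, following \cite[Ch 6]{AM}. A
functor or transformation is called $\ot$-colax, $\op$-lax, $\ot$-monoidal or $\op$-monoidal
according to the structure in question.

\subsection{Definition}

\begin{definition}\label{def:duo}
A {\bf symmetric duoidal category} is a category $\bX$ with symmetric monoidal structures
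$(\ot,\top)$ and $(\op,\bot)$, a natural medial map $\mu$ as in the introduction, and maps
$\Delta_\bot\colon\bot\to\bot\ot\bot$, $\nabla_\top\colon\top\op\top\to\top$ and
$m\colon\bot\to\top$, such that
\begin{enumerate}
\item[(i)] $(\op,\mu,\nabla_\top)\colon\bX\times\bX\to\bX$ and
$(\bot,\Delta_\bot,m)\colon\mathbf 1\to\bX$ are symmetric $\ot$-colax functors;
\item[(ii)] the associator, unitors and symmetry of $\op$ are $\ot$-monoidal.
\end{enumerate}
\end{definition}

This is the list of axioms in \cite{KB}, regrouped. Condition (i) says that $\bot$ is a
cocommutative comonoid, and gives one half of each of the axioms (DUO.1), (DUO.2) and (BDUO),
which relate $\mu$ to the associators, unitors and symmetries. The binary part of (ii) gives
the other halves, and its nullary part says that $\langle\top,\nabla_\top,m\rangle$ is a
commutative monoid. The list is therefore invariant under duality and under mirror image. In
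particular, $(\ot,\mu,\Delta_\bot)$ is a symmetric $\op$-lax functor.

\subsection{Duoidal Functors and Transformations}

\begin{definition}
A {\bf symmetric bilax functor} $F\colon\bX\to\bY$ is a functor with a symmetric $\ot$-colax
structure $(q,q_0)$ and a symmetric $\op$-lax structure $(p,p_0)$ such that $p$ and $p_0$ are
$\ot$-monoidal transformations. (The same four equations say that $q$ and $q_0$ are
$\op$-monoidal.) A natural transformation between functors which carry both a $\ot$-colax and
a $\op$-lax structure is {\bf duoidal} if it is monoidal for both.
\end{definition}

Duoidal transformations are closed under composition, products and whiskering, since monoidal
ones are. Bilax functors compose, since the lax structure $p^G;G(p^F)$ of $F;G$ is built from
$\ot$-monoidal transformations by these operations, and so is its unit.

The functor $\ot$ carries the $\ot$-colax structure $\tau$ and the $\op$-lax structure
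$(\mu,\Delta_\bot)$, and dually for $\op$. Hence any functor built from $\ot$, $\op$ and bilax
functors carries both kinds of structure, and it makes sense to ask whether a distributor or
a linear strength is duoidal. We never need to know that $\ot$ and $\op$ are themselves bilax.

\subsection{Cartesian and Cocartesian Duoidal Categories}

Call a category {\bf bicartesian} if it is equipped with a cartesian structure $\ot$ and a
cocartesian structure $\op$. The next lemma is well known \cite[Ex 6.19, 6.68]{AM}.

\begin{lemma}\label{lem:bicart}
A bicartesian category is symmetric duoidal in exactly one way. A functor between bicartesian
categories is symmetric bilax in exactly one way, and every natural transformation between
such functors is duoidal.
\end{lemma}
\begin{proof}
The required colax and lax structures exist uniquely by Lemma~\ref{lem:cart} and its dual.
Every other condition says that some natural transformation is monoidal, and so holds by the
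same lemma.
\end{proof}

\section{Medial Linearly Distributive Categories}\label{sec:mldc}

\subsection{Strengths}

Let $\cA$, $\cV$, $\cW$ be SMCs, let $(G,q,q_0)\colon\cW\to\cV$ be a symmetric colax functor,
and let $H\colon\cA\to\cV$ and $J\colon\cA\to\cW$ be symmetric monoidal functors, whose
invertible structure maps we suppress. We write products of objects of $\cA$ and $\cW$ by
juxtaposition and omit $J$, so that $AX$ stands for $JA\os X$. A {\bf strength} on $G$ is a
natural map $s_{A,X}\colon HA\os GX\to G(AX)$ such that
\begin{align}
s_{I,X}&=1,\tag{S.1}\\
s_{AB,X}&=(1\os s_{B,X});s_{A,BX}.\tag{S.2}
\end{align}
The source and target of $s$ are composites of colax functors, and so are colax functors
$\cA\times\cW\to\cV$. The following lemma contains the only substantial computation in the
paper.

\begin{lemma}[Strength Lemma]\label{lem:strength}
A strength $s$ is a monoidal transformation if and only if
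\begin{equation}
s_{A,XY};q_{AX,Y}=(1\os q_{X,Y});(s_{A,X}\os1).\tag{S.3}
\end{equation}
\end{lemma}
\begin{proof}
The unit condition $s_{I,I};q_0=q_0$ holds by (S.1). So $s$ is monoidal if and only if
\begin{equation}\label{eq:mon}
s_{AB,XY};G(1\os\sigma_{B,X}\os1);q_{AX,BY}
=(1\os1\os q_{X,Y});(1\os\sigma_{HB,GX}\os1);(s_{A,X}\os s_{B,Y}).
\end{equation}
By (S.1), the case $B=I$ of this equation is (S.3).

Conversely, assume (S.3). We first prove the case $A=I$. Use
$\sigma_{B,X}\os1_Y=(1_B\os\sigma_{X,Y});\sigma_{BY,X}$, naturality of $s$, and symmetry of
$G$; then (S.3); then symmetry of $G$ and naturality of $\sigma$:
\begin{equation}\label{eq:second}
\begin{aligned}
s_{B,XY};G(\sigma_{B,X}\os1);q_{X,BY}
&=(1\os G\sigma_{X,Y});s_{B,YX};q_{BY,X};\sigma_{G(BY),GX}\\
&=\bigl(1\os(G\sigma_{X,Y};q_{Y,X})\bigr);(s_{B,Y}\os1);\sigma_{G(BY),GX}\\
&=(1\os q_{X,Y});(\sigma_{HB,GX}\os1);(1\os s_{B,Y}).
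\end{aligned}
\end{equation}
In general, by (S.2) and naturality of $s$, and then by (S.3), the left side of
\eqref{eq:mon} equals
\begin{multline*}
\Bigl(1_{HA}\os\bigl(s_{B,XY};G(\sigma_{B,X}\os1)\bigr)\Bigr);s_{A,XBY};q_{AX,BY}\\
=\Bigl(1_{HA}\os\bigl(s_{B,XY};G(\sigma_{B,X}\os1);q_{X,BY}\bigr)\Bigr);(s_{A,X}\os1).
\end{multline*}
Substituting \eqref{eq:second} gives the right side of \eqref{eq:mon}.
\end{proof}

\subsection{Medial Distributors}

\begin{definition}\cite[Def 5.4, 5.6]{KB}
An {\bf SMLDC} is an SLDC with a symmetric duoidal structure on the same two products, which
is mix with respect to $m$ and satisfies the equation
\begin{equation}
\delta^L_{X,A\ot B,C\ot D};\mu_{X\ot A,B,C,D}
=(1_X\ot\mu_{A,B,C,D});(\delta^L_{X,A,C}\ot1_{B\op D}),\tag{MLDC.1}
\end{equation}
together with its dual and the mirror images of these two equations.
\end{definition}

\begin{proposition}\label{prop:dist}
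An SLDC with a symmetric duoidal structure is an SMLDC if and only if $\delta^L$ and
$\delta^R$ are duoidal. In particular, every CLDC is an SMLDC in exactly one way.
\end{proposition}
\begin{proof}
The mix condition holds by Theorem~\ref{thm:mix}. Apply Lemma~\ref{lem:strength} to
\[ \cA=\cV=(\bX,\ot),\quad \cW=\cV\times\cV,\quad G=(\op,\mu,\nabla_\top),\quad
   H=1,\quad JX=(X,\top), \]
with $s_{X,(A,C)}=\delta^L_{X,A,C}$. Then (S.1) is (LDC.1), (S.2) is (LDC.2), and (S.3), at
the objects $(A,C)$ and $(B,D)$ of $\cW$, is the displayed equation (MLDC.1). So that equation
holds if and only if $\delta^L$ is $\ot$-monoidal. Consequently its mirror image says that
$\delta^R$ is $\ot$-monoidal, and the duals of these two equations say that $\delta^R$ and
$\delta^L$ are $\op$-monoidal. The last claim follows from Lemma~\ref{lem:bicart}.
\end{proof}

\section{Medial Linear Functors and Transformations}\label{sec:functors}

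\begin{definition}\cite[Def 6.1, 6.3]{KB}
Let $\bX$ and $\bY$ be SMLDCs. Consider a symmetric linear functor $F\colon\bX\to\bY$ together
with symmetric bilax structures on $F_\ot$ and $F_\op$, where the colax part of the first is
$(m_\ot^{-1},m_\top^{-1})$ and the lax part of the second is $(n_\op^{-1},n_\bot^{-1})$. These
data are what (SMLF.1--3) of \cite{KB} describe. They form a {\bf symmetric medial linear
functor} if the following equations and their duals hold, where $q,q_0$ are the colax
structure maps of $F_\ot$ or $F_\op$ as the types require:
\begin{align}
\nu^\ot_{\top,\top};(q_0\op q_0);\nabla_\top&=F_\ot(\nabla_\top);q_0,\tag{SMLF.4}\\
\nu^\ot_{A\ot B,C\ot D};(q\op q);\mu
  &=F_\ot(\mu);q;(\nu^\ot_{A,C}\ot\nu^\ot_{B,D}),\tag{SMLF.5}\\
\nu^\op_{A,B\ot C};q_{A\ot B,C}&=(1\ot q_{B,C});(\nu^\op_{A,B}\ot1).\tag{SMLF.6}
\end{align}
A {\bf medial linear transformation} is a linear transformation $\alpha$ for which
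$\alpha_\ot$ and $\alpha_\op$ are duoidal.
\end{definition}

\begin{proposition}\label{prop:str}
The equations {\rm(SMLF.4--6)} and their duals hold if and only if $\nu^\ot$ and $\nu^\op$ are
duoidal.
\end{proposition}
\begin{proof}
By definition, (SMLF.4) and (SMLF.5) say that $\nu^\ot$ is $\ot$-monoidal. Apply
Lemma~\ref{lem:strength} to
\[ \cA=\cW=(\bX,\ot),\quad \cV=(\bY,\ot),\quad G=(F_\op,q,q_0),\quad H=F_\ot,\quad J=1, \]
with $s=\nu^\op$. Then (S.1), (S.2) and (S.3) are (LF.1), (LF.2) and (SMLF.6). So (SMLF.6)
holds if and only if $\nu^\op$ is $\ot$-monoidal. The dual equations therefore say that both
strengths are $\op$-monoidal.
\end{proof}

\begin{corollary}\label{cor:inc}
SMLDCs, symmetric medial linear functors and medial linear transformations form a 2-category
$\SMLDC$, and there is a fully faithful inclusion 2-functor $\inc\colon\CLDC\to\SMLDC$.
\end{corollary}
\begin{proof}
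Linear functors compose, bilax functors compose, and the strength \eqref{eq:comp} and its dual
are composites of whiskerings of duoidal transformations. Identity strengths are duoidal, and
duoidal 2-cells are closed under both compositions. With Proposition~\ref{prop:str}, this
gives the 2-category.

A CLDC is an SMLDC in one way, by Proposition~\ref{prop:dist}. By Lemmas~\ref{lem:cart}
and~\ref{lem:bicart}, the components of a linear functor between CLDCs have unique bilax
structures, which extend their given monoidal structures, and all strengths and 2-cells are
duoidal. So every 1-cell and 2-cell of $\CLDC$ is medial in exactly one way. Uniqueness makes
the inclusion 2-functorial.
\end{proof}

\section{Linearly Distributive Fox Theorem}\label{sec:main}

\subsection{Medial Bimonoids}

\begin{definition}\cite[Def 7.2]{KB}
A {\bf bicommutative medial bimonoid}, or simply a {\bf bimonoid}, in a symmetric duoidal
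category $\bX$ is a symmetric bilax functor $\mathbf 1\to\bX$. Explicitly, it is an object $A$
with a cocommutative $\ot$-comonoid structure $(\Delta_A,e_A)$ and a commutative $\op$-monoid
structure $(\nabla_A,u_A)$ such that
\begin{equation}
\begin{aligned}
\nabla_A;\Delta_A&=(\Delta_A\op\Delta_A);\mu;(\nabla_A\ot\nabla_A), &\qquad
u_A;\Delta_A&=\Delta_\bot;(u_A\ot u_A),\\
\nabla_A;e_A&=(e_A\op e_A);\nabla_\top, & u_A;e_A&=m.
\end{aligned}\tag{MB}
\end{equation}
Bimonoids, with the maps that preserve both structures, form a category $\B[\bX]$. The
forgetful functor $U\colon\B[\bX]\to\bX$ is faithful and reflects isomorphisms.
\end{definition}

The next two propositions use no linear structure.

\begin{proposition}\label{prop:bimon}
Let $\bX$ be a symmetric duoidal category.
\begin{enumerate}
\item[\rm(i)] Both symmetric monoidal structures lift along $U$. The comonoid and monoid
structures of $A\ot B$ and $A\op B$ are those transported along $\ot$ and $\op$.
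\item[\rm(ii)] With these structures $\B[\bX]$ is bicartesian. The diagonal, terminal map,
codiagonal and initial map of an object $A$ are $\Delta_A$, $e_A$, $\nabla_A$ and $u_A$.
\item[\rm(iii)] $U$ sends the unique duoidal structure of $\B[\bX]$ to that of $\bX$. Hence
$U$ is a symmetric bilax functor with identity structure maps.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply the product-preserving 2-functor $\Com[-]$ to the colax functors and monoidal
transformations of Definition~\ref{def:duo}. This lifts the symmetric monoidal structure
$(\op,\bot)$ to $\Com[\bX,\ot]$. The equations (MB) say that $\nabla_A$ and $u_A$ are maps in
that category. Dually, they say that $\Delta_A$ and $e_A$ are maps in $\Mon[\bX,\op]$. Hence
\[ \Mon\bigl[\Com[\bX,\ot],\op\bigr]\;=\;\B[\bX]\;=\;\Com\bigl[\Mon[\bX,\op],\ot\bigr]. \]
Theorem~\ref{thm:fox}, applied to the right side, proves the claims about $\ot$ in (i) and
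(ii). Its dual, applied to the left side, proves the claims about $\op$.

The duoidal structure of $\B[\bX]$ consists of the colax structures that
Lemma~\ref{lem:cart} assigns to its functors $G=\op$ and $G=\bot$. By (ii), their underlying
maps are $\Delta;(G\pi^0\ot G\pi^1)$ and $e_{GI}$. By Lemma~\ref{lem:recover}, these are
$(\mu,\nabla_\top)$ and $(\Delta_\bot,m)$ respectively. This proves (iii).
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\bC$ be bicartesian and $\bX$ symmetric duoidal. Composition with $U$ is an isomorphism
from the category of all functors $\bC\to\B[\bX]$ and natural transformations to the category
of symmetric bilax functors $\bC\to\bX$ and duoidal transformations.
\end{proposition}
\begin{proof}
Composition with $U$ is well defined by Lemma~\ref{lem:bicart} and
Proposition~\ref{prop:bimon}. We construct its inverse. By Lemma~\ref{lem:bicart}, applied to
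functors $\mathbf 1\to\bC$, each object of $\bC$ is a bimonoid in exactly one way and each map
is a bimonoid morphism. Since bilax functors compose, a symmetric bilax functor
$F\colon\bC\to\bX$ transports these bimonoids, and so gives a functor
$\bar F\colon\bC\to\B[\bX]$ over $F$. The components of a duoidal transformation
$F\Rightarrow F'$ are bimonoid morphisms, and so give a natural transformation
$\bar F\Rightarrow\bar F'$.

The colax structure of $\bar F$ has underlying maps $\Delta;(F\pi^0\ot F\pi^1)$ and
$e_{F\top}$. By Lemma~\ref{lem:recover}, these are the colax structure maps of $F$. The lax
structures agree by duality. Thus $\bar F;U=F$ as bilax functors.

Conversely, let $F=K;U$ for a functor $K\colon\bC\to\B[\bX]$. Transporting the bimonoid $A$
along $K$ gives the only bimonoid structure on the object $KA$ of $\B[\bX]$, which consists
of its diagonal, terminal map, codiagonal and initial map. By
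Proposition~\ref{prop:bimon}(ii), transporting this along $U$ gives the bimonoid $KA$ itself.
So $\bar F$ and $K$ agree on objects. On maps and on transformations, the two constructions
are inverse because $U$ is faithful.
\end{proof}

\begin{proposition}\label{prop:cldc}
If $\bX$ is an SMLDC, then $\B[\bX]$ is a CLDC with the distributors of $\bX$. The pair
$(U,U)$, with identity structure maps and strengths, is a 1-cell
$U\colon\inc\,\B[\bX]\to\bX$ of $\SMLDC$.
\end{proposition}
\begin{proof}
The distributors are duoidal by Proposition~\ref{prop:dist}. By
Proposition~\ref{prop:bimon}(i), their components at bimonoids are therefore maps of
$\B[\bX]$. The SLDC axioms hold there because $U$ is faithful, so $\B[\bX]$ is a CLDC by
Proposition~\ref{prop:bimon}(ii). With identity structure maps and strengths, the axioms for
$(U,U)$ say only that $U$ preserves the distributors and the duoidal structure, which it does.
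\end{proof}

\subsection{The Right Adjoint}

\begin{theorem}[Linearly Distributive Fox Theorem]\label{thm:main}
For every CLDC $\bC$ and every SMLDC $\bX$, composition with $U$ is an isomorphism of
categories
\[ \CLDC(\bC,\B[\bX])\;\cong\;\SMLDC(\inc\,\bC,\bX). \]
Hence $\B[-]$ extends to a 2-functor $\SMLDC\to\CLDC$, and $\inc\dashv\B[-]$ is a 2-adjunction
with counit $U$ and invertible unit.
\end{theorem}
\begin{proof}
The functor is defined by Corollary~\ref{cor:inc} and Proposition~\ref{prop:cldc}. We show
that each 1-cell and 2-cell on the right has exactly one lift along $U$.

Let $F\colon\inc\,\bC\to\bX$ be a symmetric medial linear functor. By
Proposition~\ref{prop:lift}, the bilax functors $F_\ot$ and $F_\op$ have unique lifts
$\bar F_\ot,\bar F_\op\colon\bC\to\B[\bX]$. The unique colax structure of $\bar F_\ot$ lies
over $(m_\ot^{-1},m_\top^{-1})$, so it is invertible because $U$ reflects isomorphisms. Thus
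$\bar F_\ot$ is symmetric $\ot$-monoidal in exactly one way. Dually, $\bar F_\op$ is symmetric
$\op$-monoidal in exactly one way.

Next consider the functors $\bC\times\bC\to\B[\bX]$ sending $(A,B)$ to
$\bar F_\ot A\ot\bar F_\op B$ and to $\bar F_\op(A\ot B)$. By Proposition~\ref{prop:bimon},
their composites with $U$ are the source and target of $\nu^\op$, with the same colax and lax
structures. The transformation $\nu^\op$ is duoidal by Proposition~\ref{prop:str}, so it has a
unique lift by Proposition~\ref{prop:lift} applied to $\bC\times\bC$. Dually, so does
$\nu^\ot$. The lifted data satisfy (LF.1--5), because $U$ is faithful and preserves all the
structure occurring in those equations. Hence $F$ has exactly one lift $\bar F$.

If $\alpha\colon F\Rightarrow G$ is a medial linear transformation, then $\alpha_\ot$ and
$\alpha_\op$ are duoidal, so they lift uniquely by Proposition~\ref{prop:lift}. The lifts are
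monoidal by Lemma~\ref{lem:cart} and its dual, and they satisfy (LT) because $U$ is faithful.

This proves the isomorphism. It says that $(\B[\bX],U)$ represents the 2-functor
$\SMLDC(\inc-,\bX)$, and a choice of such a representation for each $\bX$ determines a right
2-adjoint with counit $U$ \cite[Sec 1.11]{Kelly}. The unit is invertible because $\inc$ is
fully faithful.
\end{proof}

\begin{remark}
This right adjoint is the 2-functor constructed in \cite[Sec 7]{KB}. For a 1-cell
$F\colon\bX\to\bY$, the 1-cell $\B[F]$ is the lift of $U;F$. Its components therefore send a
bimonoid $A$ to its transports along $F_\ot$ and $F_\op$, and its structure maps and strengths
are those of $F$. Likewise $\B[\alpha]$ has the components of $\alpha$. The unit is the lift
of the identity, which equips each object of a CLDC with its unique bimonoid structure.
\end{remark}

Two consequences drawn in \cite{KB} follow at once. A 1-cell $F$ of $\SMLDC$ or $\CLDC$ is
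{\bf Frobenius} if $F_\ot=F_\op$ as bilax functors, $\nu^\op=m_\ot$ and $\nu^\ot=n_\op$.

\begin{corollary}
The 2-adjunction restricts to the sub-2-categories whose 1-cells are Frobenius. An SMLDC $\bX$
is isomorphic to a CLDC if and only if $U\colon\inc\,\B[\bX]\to\bX$ is an isomorphism.
\end{corollary}
\begin{proof}
The 1-cell $U$ is Frobenius. By uniqueness of lifts and faithfulness of $U$, a 1-cell
$F\colon\inc\,\bC\to\bX$ is Frobenius if and only if $\bar F$ is, so the isomorphism of
Theorem~\ref{thm:main} restricts. For the second claim, the counit of an adjunction with fully
faithful left adjoint is invertible exactly at the objects isomorphic to one in the image of
the left adjoint.
\end{proof}

\end{document}
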